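\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\act}{\mathit{Act}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\tran}[1]{\xrightarrow{#1}}
\newcommand{\ND}{\mathit{ND}}
\newcommand{\NS}{\mathit{NS}}
\newcommand{\Sim}{\mathit{Sim}}
\newcommand{\lle}{\ll_{\equiv}}

\title{Axiomatizing every layer of the\\ linear time-branching time spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Frutos Escrig, Gregorio Rodr\'iguez, Palomino and Romero Hern\'andez arranged the strong process semantics in layers, each governed by a constraint. They axiomatized the linear semantics of the lower layers by two parametric axioms with side conditions. We give two parametric axioms that are sound and ground-complete for the linear semantics of \emph{every} constraint. The second axiom has one Horn premise, and we prove that premises cannot be avoided. Over an infinite alphabet, and among the constraints preserved by relabeling and restriction, side conditions suffice for the readiness semantics in exactly three cases: the universal relation, equality of initial actions, and bisimilarity. They do not suffice for possible futures, even with two actions, so the published axiomatization of that semantics is incomplete. We determine for every preorder and equivalence in the five layers of the extended spectrum whether side conditions suffice. Finally, we show that all of them, and all the nested trace semantics, have finite Horn axiomatizations without side conditions or auxiliary symbols.
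\end{abstract}

\section{Introduction}

Van Glabbeek's linear time-branching time spectrum~\cite{Gla01} compares process semantics by their distinguishing power, and axiomatizes most of them over the language BCCSP. Those axiomatizations were found one at a time. De Frutos Escrig, Gregorio Rodr\'iguez, Palomino and Romero Hern\'andez~\cite{FGPR13} uncovered a pattern behind them. A constraint $N$, which says what can be observed at a single state, generates a layer of semantics. The layer consists of a constrained simulation, a deterministic branching semantics, and versions of the ready trace, failure trace, readiness and failures semantics. Their extended spectrum has five layers, in which one observes nothing ($U$), termination ($C$), initial actions ($I$), traces ($T$), or simulation classes ($S$).

The central axiomatic result of~\cite{FGPR13} is that a linear semantics needs only two axioms besides those for bisimilarity: a simulation axiom $(\NS)$ and an axiom $(\ND)$ that reduces non-determinism. Both have side conditions that depend only on $N$. The result is proved for $U$, $C$ and $I$ \cite[Section~3.2 and Theorem~5.4]{FGPR13} and stated for $T$ \cite[Theorem~5.11]{FGPR13}. Our goal is to obtain such a theorem for all constraints, and to find out how far side conditions alone can go.

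\subsection{Overview of results}

\begin{itemize}
\item We generalize $(\ND)$ to a rule $(\ND^*)$ with one premise. Together with the simulation axiom, it axiomatizes the linear semantics of every layer. In fact, arbitrary behavior preorders may be used to compare states (Theorem~\ref{thm:linear}). Two rules of the same kind axiomatize the deterministic branching semantics of every layer (Theorem~\ref{thm:det}).

\item Premises are necessary. Let $N$ be any constraint that refines trace equivalence, other than bisimilarity. Then no set of axioms of bounded depth, with arbitrary side conditions on $N$-classes, axiomatizes its readiness semantics (Theorem~\ref{thm:fine}). This refutes the possible futures case of \cite[Theorem~5.11]{FGPR13}. The other three cases of that theorem are correct.

\item Over an infinite alphabet, and for constraints preserved by relabeling and restriction, we find the exact boundary. Side conditions suffice for readiness if and only if $N$ is $U$, $I$ or bisimilarity (Theorem~\ref{thm:dichotomy}).

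\item We decide whether side conditions suffice for each preorder and equivalence in the five layers (Theorem~\ref{thm:table}).

\item All these relations, and all the nested trace and nested simulation semantics, have finite Horn axiomatizations in the plain signature of BCCSP (Theorem~\ref{thm:pure}).
\end{itemize}

\subsection{Some related work}

The generic axioms for constrained simulations are due to de Frutos Escrig and Gregorio Rodr\'iguez~\cite{FG08}. Iterating them handles the nested simulations, with one auxiliary relation for each level.

The known negative results for the upper layers concern unconditional axioms. Aceto, Fokkink, van Glabbeek and Ing\'olfsd\'ottir~\cite{AFGI04} proved that the nested simulation and nested trace semantics from level two on, including possible futures, have no finite (in)equational axiomatization. Aceto, de Frutos Escrig and Ing\'olfsd\'ottir~\cite{AFI17} proved the same for the trace simulation preorder. Chen, Fokkink and van Glabbeek~\cite{CFG15} proved it for impossible futures equivalence. They also gave a finite axiomatization of the impossible futures preorder, whose weak version had been axiomatized by Voorhoeve and Mauw~\cite{VM01}.

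These negative results do not exclude side conditions. Indeed, trace simulation, 2-nested simulation and impossible futures equivalence all have finite conditional axiomatizations. Our lower bounds do exclude side conditions. They use the proof-theoretic method of the cited papers, which is to find a property that sound derivations preserve.

\subsection{Paper structure}

Section~\ref{sec:prel} fixes the definitions. Section~\ref{sec:all} axiomatizes an arbitrary layer. Sections~\ref{sec:pos} and~\ref{sec:neg} determine when side conditions are enough, and Section~\ref{sec:pure} removes them in favor of premises. Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}\label{sec:prel}

We fix a set $\act$ with at least two actions. BCCSP terms are given by $t::=\nil\mid x\mid at\mid t+t$, and \emph{processes} are closed terms. We have $ap\tran{a}p$, and $p+q$ has the transitions of $p$ and of $q$. If $p\tran{\alpha}p'$ for a word $\alpha$, then $\alpha$ is a \emph{trace} and $p'$ is an \emph{$\alpha$-derivative} of $p$. The set of initial actions of $p$ is $I(p)$. We sometimes view a term as a tree with one edge for each occurrence of a prefix. Its \emph{depth} is the height of that tree.

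The axioms $B_1$--$B_4$ say that $+$ is commutative, associative and idempotent with unit $\nil$. They axiomatize bisimilarity $B$, and are tacitly part of every axiom system. Modulo these axioms, a process is a finite sum of \emph{summands} $az$.

\subsection{Constraints and their layers}

A \emph{behavior preorder} is a precongruence on processes that includes $B$. Its \emph{kernel} is the induced equivalence. A \emph{constraint} $N$ is a symmetric behavior preorder, also written $\sim_N$.

We use five constraints $S\subseteq T\subseteq I\subseteq C\subseteq U$: simulation equivalence, trace equivalence, equality of initial actions, agreement on having no transitions, and the universal relation. They are axiomatized, respectively, by
\begin{equation}\label{eq:base}
a(x+y)\simeq a(x+y)+ay,\quad a(x+y)\simeq ax+ay,\quad ax\simeq ay,\quad ax\simeq by,\quad x\simeq y .
\end{equation}
The first two facts are in~\cite{Gla01} and the others are immediate.

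We write $p\le_N q$ if $p+q\sim_N q$. This is a preorder with kernel $N$, preserved by $+$. If $S\subseteq N$, it is a behavior preorder, because $p\le_N q$ gives $ap+aq\sim_N ap+a(p+q)\sim_S a(p+q)\sim_N aq$. For $I$, $T$ and $S$ it is inclusion of initial actions, trace inclusion and the simulation preorder.

\begin{defi}\label{def:linear}
Let $Q\subseteq P$ be behavior preorders. We write $p\sqsubseteq_{P,Q}q$ if for each path $p=p_0\tran{a_1}\cdots\tran{a_n}p_n$, with $n\ge0$, there is a path $q=q_0\tran{a_1}\cdots\tran{a_n}q_n$ such that $p_i\,P\,q_i$ for $i<n$ and $p_n\,Q\,q_n$.
\end{defi}

\begin{defi}
The \emph{layer} of a constraint $N$ consists of the following preorders $\sqsubseteq^Z_N$, with kernels $\equiv^Z_N$.
\begin{itemize}
\item $\sqsubseteq^{\Sim}_N$ is the largest simulation included in $N$.
\item Let $D(p)$ be the set of pairs $\langle[p]_N,f\rangle$ in which $f$ is a partial function on $\act$ with $f(a)\in D_a(p)$ whenever it is defined. Here $D_a(p)=\bigcup\{D(p')\mid p\tran{a}p'\}$. The \emph{deterministic branching} preorder is given by $p\sqsubseteq^D_N q$ iff $D(p)\subseteq D(q)$.
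\item The \emph{linear} preorders are the following instances of $\sqsubseteq_{P,Q}$. The last two are considered when $S\subseteq N$.
\[
\begin{array}{c|cccc}
Z& RT & R & FT & F\\\hline
(P,Q)&(N,N)&(U,N)&(\ge_N,\ge_N)&(U,\ge_N)
\end{array}
\]
\end{itemize}
For $Z=\Sim$ and $Z=D$ we put $Q=N$.
\end{defi}

These are the semantics of \cite[Sections~4.1--4.3]{FGPR13}. For $N=I$ they are ready simulation, possible worlds, ready traces, readiness, failure traces and failures. Possible futures is $\sqsubseteq^R_T$ and impossible futures is $\sqsubseteq^F_T$. Iterating $N\mapsto{\equiv^R_N}$ from $T$ gives the nested trace semantics, and iterating $N\mapsto{\equiv^{\Sim}_N}$ from $S$ gives the nested simulation semantics. Definition~\ref{def:linear} also covers the join semantics $(\ge_N,N)$ and the partial offer semantics $(U,\le_N)$ and $(\le_N,\le_N)$ of~\cite{FGPR13}.

It is convenient to separate the observation of the initial state from the rest. For each semantics we define a \emph{covering} relation $az\lhd q$:
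\begin{itemize}
\item for $\Sim$, it means that $z\sqsubseteq^{\Sim}_N y$ for some $a$-derivative $y$ of $q$;
\item for $D$, it means that $D(z)\subseteq D_a(q)$;
\item for $\sqsubseteq_{P,Q}$, it means that each path of $az$ of length $n\ge1$ is matched by a path of $q$ as in Definition~\ref{def:linear}, with no requirement for $i=0$.
\end{itemize}
We write $p\lhd q$ if $az\lhd q$ for all summands $az$ of $p$. This is a preorder, and $p\lhd p+q$.

\begin{lem}\label{lem:cover}
Let $\sqsubseteq$ be one of $\sqsubseteq^{\Sim}_N$, $\sqsubseteq^D_N$, $\sqsubseteq_{P,Q}$, with kernel $\equiv$.
\begin{enumerate}
\item $p\sqsubseteq q$ iff $p\,Q\,q$ and $p\lhd q$.
\item $az\lhd ay$ iff $z\sqsubseteq y$. In the linear case, $az\lhd q$ iff $z\,Q\,x$ for some $a$-derivative $x$ of $q$ and $z\lhd h$, where $h$ is the sum of the $a$-derivatives $y$ of $q$ with $z\,P\,y$.
\item $p\lhd q$ iff $p+q\sqsubseteq q$. If $Q$ is symmetric, this is also equivalent to $p+q\equiv q$.
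\item $\sqsubseteq$ is a behavior preorder. Moreover, $p\sqsubseteq p+q$ iff $p\,Q\,(p+q)$, and this holds whenever $p\,Q\,q$.
\end{enumerate}
\end{lem}
\begin{proof}
Items (1) and (2) restate the definitions. In the linear case, (1) uses $Q\subseteq P$, and the two conditions in (2) account for the paths of length one and for the longer paths. Item (4) follows from (1) and (2), since $Q$ is a precongruence and $p$ is bisimilar to $p+p$.

For (3), let $p\lhd q$. Each summand $az$ of $p$ has a summand $ax$ of $q$ with $z\,Q\,x$. Hence $(p+q)\,Q\,q$, and (1) gives $p+q\sqsubseteq q$. If $Q$ is symmetric, (4) also gives $q\sqsubseteq p+q$. The converse follows from (1).
\end{proof}

\subsection{Side conditions and premises}

Derivations use closed instances of the axioms, reflexivity, transitivity and closure under contexts. An equation $t\simeq u$ stands for the inequations $t\preceq u$ and $u\preceq t$, and systems for equivalences contain only equations. A system \emph{axiomatizes} a relation if it derives exactly the related pairs of processes. When $\act$ is infinite, action names in an axiom are parameters, and a finite system is a finite set of such schemes.

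\begin{defi}
An \emph{$N$-conditional axiom} has the form $M\Rightarrow t\preceq u$ or $M\Rightarrow t\simeq u$. The \emph{side condition} $M$ is any property of closed substitutions that depends only on the $N$-classes of the values of the variables. The depth of the axiom is that of $t+u$.

A \emph{Horn axiom} may also have finitely many (in)equations as \emph{premises}, which must be derived in the system itself. It is \emph{pure} if it has no side condition.
\end{defi}

The following axioms of~\cite{FGPR13} are $N$-conditional:
\[
\begin{array}{ll}
(\NS)& x\sim_N y\Rightarrow x\preceq x+y\\
(\NS_\equiv)& x\sim_N y\Rightarrow a(x+y)\simeq a(x+y)+ay\\
(\ND^Z)& M_Z\Rightarrow a(x+y)\preceq ax+a(y+w)\\
(\ND^Z_\equiv)& M_Z\Rightarrow a(x+y)+ax+a(y+w)\simeq ax+a(y+w).
\end{array}
\]
Here $M_F$ is true, $M_R$ is $y\le_N x$, $M_{FT}$ is $w\le_N y$, and $M_{RT}$ is $x\sim_N y\wedge w\le_N y$.

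By Lemma~\ref{lem:cover}(4), $(\NS)$ is sound throughout the layer. It derives $(\NS_\equiv)$: one inequation follows from $y\preceq x+y$, and the other from $a(x+y)\sim_N ay$. We write $(\mathit{QS})$ for $x\,Q\,y\Rightarrow x\preceq x+y$. When $Q$ is $N$ or $\ge_N$, it follows from $(\NS)$ applied to $x$ and $x+y$.

Finally, we use two abbreviations:
\[
t\ll u\ \text{ for }\ t+u\preceq u,\qquad\qquad t\lle u\ \text{ for }\ t+u\simeq u .
\]
In any system, derivable statements of either form compose transitively, can be summed, and remain derivable when summands are added on the right.

\section{Axiomatizations for an arbitrary constraint}\label{sec:all}

\subsection{The linear semantics}

Let $Q\subseteq P$ be behavior preorders. The following rule allows two derivatives to be merged while we check that $az$ is covered. The state $z$ itself must be matched separately, by $x$.
\[
(\ND^*)\qquad
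\frac{a(z+v)\ll a(y_1+y_2)+u}{az\ll ax+ay_1+ay_2+u}
\qquad z\,Q\,x,\quad z\,P\,y_1,\quad z\,P\,y_2,\quad z\,P\,v .
\]

\begin{thm}\label{thm:linear}
For all behavior preorders $Q\subseteq P$, the system $\{(\mathit{QS}),(\ND^*)\}$ axiomatizes $\sqsubseteq_{P,Q}$. If $Q$ is symmetric, the kernel of $\sqsubseteq_{P,Q}$ is axiomatized by $(\ND^*)$ alone, with $\lle$ in place of $\ll$.
\end{thm}
\begin{proof}
(Soundness) The axiom $(\mathit{QS})$ is sound by Lemma~\ref{lem:cover}(4). By Lemma~\ref{lem:cover}(3), we may read $\ll$ as $\lhd$ in the rule. The path of $az$ of length one is matched by $ax$.

A longer path $az\tran{a}z\tran{b}z'\cdots$ gives a path $a(z+v)\tran{a}z+v\tran{b}z'\cdots$, which by the premise has a match in $a(y_1+y_2)+u$. If the match passes through $y_1+y_2$, its second transition belongs to some $y_i$. We then route it through $y_i$, using $z\,P\,y_i$. Otherwise it passes through an $a$-derivative $u'$ of $u$ with $(z+v)\,P\,u'$. From $z\,P\,v$ we get $z\,P\,(z+v)$, so $z\,P\,u'$ and the same match works.

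(Completeness) We prove by induction on the depth of $p$ that $p\lhd q$ implies $\vdash p\ll q$. It is enough to consider $p=az$. Let $y_1,\dots,y_k$ be the $a$-derivatives of $q$ with $z\,P\,y_j$, and put $h_j=y_1+\dots+y_j$. Then $z\,P\,h_j$ for $1\le j\le k$. By Lemma~\ref{lem:cover}(2), $z\lhd h_k$, and $z\,Q\,x$ for some $x$ among the $y_j$.

The induction hypothesis gives $\vdash z+h_k\preceq h_k$, and hence $\vdash a(z+h_k)\ll a(h_k+h_k)$. The rule, with $v=h_k$ and $u=\nil$, yields the case $j=k$ of
\[
\vdash az\ll ax+ah_j+ay_{j+1}+\dots+ay_k .
\]
For $j>1$ we pass from $j$ to $j-1$ by applying the rule, with $v=z$, to $h_j=h_{j-1}+y_j$. The case $j=1$ gives $\vdash az\ll q$.

Now, if $p\sqsubseteq_{P,Q}q$, then $p\,Q\,q$ and $p\lhd q$, so $\vdash p\preceq p+q\preceq q$.

When $Q$ is symmetric, Lemma~\ref{lem:cover}(3) lets us read $\lle$ as $\lhd$ too. The same arguments then prove soundness, and that $p\lhd q$ implies $\vdash p\lle q$. For equivalent $p$ and $q$ we obtain $\vdash p\simeq p+q\simeq q$.
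\end{proof}

\begin{rem}\label{rem:instance}
Take $z=x+y$, $y_1=x$, $y_2=v=y+w$ and $u=\nil$. The premise of $(\ND^*)$ becomes trivial, and its side conditions follow from $M_Z$. Thus $M_Z$ implies $a(x+y)\lhd ax+a(y+w)$. In this sense the original axiom is an instance of the rule in which the premise needs no proof.
\end{rem}

\subsection{The deterministic branching semantics}

Here we use two rules:
\[
(D_1)\quad
\frac{az\ll a(y+bv)+u\qquad az\ll a(y+cv')+u}{az\ll ay+u}
\qquad b\ne c,\quad z\sim_N y,
\]
\[
(D_2)\quad
\frac{a(x+v)\ll a(x+y+y')+u}{a(x+v)\ll a(x+y)+a(x+y')+u}
\qquad
\begin{array}{l}I(v)\subseteq\{b\},\\ x+v\sim_N x+y\sim_N x+y'.\end{array}
\]

\begin{thm}\label{thm:det}
For every constraint $N$, the system $\{(\NS),(D_1),(D_2)\}$ axiomatizes $\sqsubseteq^D_N$.
\end{thm}
\begin{proof}
(Soundness) For $(D_1)$, take $\langle l,f\rangle\in D(z)\setminus D_a(u)$. It lies in both $D(y+bv)$ and $D(y+cv')$. Since $b\neq c$, we have $f(d)\in D_d(y)$ whenever $f(d)$ is defined. Also $l=[y]_N$, so $\langle l,f\rangle\in D(y)$.

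For $(D_2)$, take $\langle l,f\rangle\in D(x+v)\setminus D_a(u)$. The values $f(d)$ with $d\ne b$ lie in $D_d(x)$. By the premise, $f(b)$, if defined, lies in $D_b(x+y)$ or in $D_b(x+y')$. Hence $\langle l,f\rangle\in D(x+y)\cup D(x+y')$.

(Completeness) As before, we show by induction on depth that $az\lhd q$ implies $\vdash az\ll q$. Only the $a$-derivatives of $q$ that are $N$-equivalent to $z$ contribute to covering $az$. So it suffices to derive $az\ll\sum_j ay_j$ whenever all $y_j\sim_N z$ and $D(z)\subseteq\bigcup_j D(y_j)$. We use an inner induction on the number of pairs $(j,s)$ such that $s$ is a summand of $z$ missing from $y_j$.

Suppose that some $y_j$ misses summands $bv$ and $cv'$ with $b\ne c$. Adding either of them to $y_j$ preserves its $N$-class and can only enlarge $D(y_j)$. The inner hypothesis therefore provides both premises of $(D_1)$.

Otherwise, for each $j$ there is an action $b_j$ such that $y_j$ misses only $b_j$-summands. For each $b$ among the $b_j$, let $h_b=\sum\{y_j\mid b_j=b\}$. Some such $b$ satisfies $D_b(z)\subseteq D_b(h_b)$. If not, choosing $f(b)\in D_b(z)\setminus D_b(h_b)$ for all of them would give an element of $D(z)$ outside every $D(y_j)$.

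For this $b$, write $z=x+v$, where $v$ collects the $b$-summands. Each $y_j$ with $b_j=b$ contains the summands of $x$. Thus $z\lhd h_b$, and also $z\sim_N h_b$. The outer hypothesis and $(\NS)$ give $\vdash z\preceq h_b$, so $\vdash az\ll ah_b$. Repeated use of $(D_2)$ splits $ah_b$ into the summands $ay_j$ with $b_j=b$.
\end{proof}

\section{The semantics for which side conditions suffice}\label{sec:pos}

For the deterministic branching semantics we add a side condition to the possible worlds axiom of~\cite{Gla01}:
\[
(\mathit{PW})\qquad bx+z\sim_N by+z\ \Rightarrow\ a(bx+by+z)\simeq a(bx+z)+a(by+z).
\]
Item (1) below is from~\cite{FG08}. Items (2)--(4) extend the corresponding statements of~\cite{FGPR13} to whole ranges of constraints.

\begin{thm}\label{thm:pos}
In each of the following cases, the indicated axiom axiomatizes $\sqsubseteq^Z_N$ together with $(\NS)$, and $\equiv^Z_N$ together with $(\NS_\equiv)$.
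\begin{enumerate}
\item $Z=\Sim$ and $N$ is arbitrary: no further axiom.
\item $Z=RT$ and $N$ is arbitrary: $(\ND^{RT}_\equiv)$.
\item $Z\in\{FT,F\}$ and $T\subseteq N$: $(\ND^Z_\equiv)$.
\item $Z=R$ and $I\subseteq N$: $(\ND^R_\equiv)$.
\item $Z=D$, and $I\subseteq N$ or $N=S$: $(\mathit{PW})$.
\end{enumerate}
\end{thm}
\begin{proof}
In all cases
\begin{equation}\label{eq:sym}
p\lhd q\iff p+q\equiv^Z_N q .
\end{equation}
This is Lemma~\ref{lem:cover}(3), except in case (3). There $p\lhd q$ implies trace inclusion, so $p+q\sim_N q$, and we use Lemma~\ref{lem:cover}(4) as well. Soundness of $(\ND^Z_\equiv)$ now follows from Remark~\ref{rem:instance}. In $(\mathit{PW})$, the three derivatives are $N$-equivalent and $D(bx+by+z)=D(bx+z)\cup D(by+z)$, so this axiom is sound too.

For completeness we show, in the equational system, that $p\lhd q$ implies $\vdash p\lle q$. Both statements then follow as in Theorem~\ref{thm:linear}. We may assume $p=az$, and we use induction on depth. By $(\NS_\equiv)$,
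\begin{equation}\label{eq:lift}
z\sim_N h\ \text{ and }\ \vdash z\lle h\qquad\text{imply}\qquad\vdash az\lle ah .
\end{equation}
Hence it is enough to find $h\sim_N z$ with $z\lhd h$ and $\vdash ah\lle q$.

\begin{itemize}
\item For $\Sim$, take a matching $a$-derivative of $q$.

\item For $RT$ and $FT$, take $h$ from Lemma~\ref{lem:cover}(2). Repeated use of the axiom with $w=\nil$ gives $\vdash ah\lle q$. For $RT$ it is clear that $h\sim_N z$. For $FT$ we have $h\le_N z$ by construction, and $z\le_N h$ by trace inclusion.

\item For $R$, choose an $a$-derivative $x\sim_N z$ of $q$. Write each $a$-derivative of $q$ as $y_j+w_j$, where $y_j$ collects the summands whose action is in $I(z)$. Since $I\subseteq N$, we have $y_j\le_N z\sim_N x$. So $h=x+\sum_j y_j$ satisfies $h\sim_N z$ and $z\lhd h$. Adding the $y_j$ one at a time by the axiom gives $\vdash ah\lle q$.
\end{itemize}

For $F$ we argue directly. Let $h$ be the sum of all $a$-derivatives of $q$, and let $x\le_N z$ be one of them. The axiom with $w=\nil$ gives $\vdash ah\lle q$, and the induction hypothesis gives $\vdash z+h\simeq h$. By~\eqref{eq:lift} and the axiom,
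\[
\vdash az\lle a(x+z)\lle ax+a(z+h)\lle q .
\]

It remains to treat $D$. If $I\subseteq N$, put $\hat z=\nil$. If $N=S$, we remove little brothers, as in simulation minimization~\cite{BG03}. That is, $\hat z$ is the sum of the terms $b\widehat{z'}$, where $z'$ is $\le_S$-maximal among the $b$-derivatives of $z$. By induction, $\hat z\sim_S z$. If $y\sim_S z$, each such $z'$ is $S$-equivalent to a $b$-derivative of $y$, so by induction $\hat z\sqsubseteq^{\Sim}_S y$. In both cases, every $y\sim_N z$ matches the transitions of $\hat z$ up to $\sqsubseteq^{\Sim}_N$.

Call $w$ \emph{prime} if it has a \emph{witness} $\theta\in D(w)$ such that $\theta\in D(y)$ implies $w\sqsubseteq^{\Sim}_N y$. We claim that every $az$ is provably equal to a sum of terms $aw$ with $w$ prime.

By induction on depth and case (1), $\vdash z\simeq\hat z+\sum_j b_jw_j$ with prime $w_j$. Consider the processes $w=\hat z+\sum_{j\in J}b_jw_j$, where $J$ retains at least one index for each of the actions $b_j$. They are all $N$-equivalent to $z$. For $I\subseteq N$ this is because they have the same initial actions as the full sum, and for $N=S$ because $\hat z\le_S w\le_S z$. So $(\mathit{PW})$ splits $az$ into terms $aw$ in which the $b_j$, $j\in J$, are distinct. Such a $w$ is prime, with witness $\langle[z]_N,f\rangle$, where $f(b_j)$ is a witness of $w_j$. This proves the claim.

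If $az\lhd q$, then by soundness each of these terms satisfies $aw\lhd q$. The witness of $w$ yields an $a$-derivative $y$ of $q$ with $w\sqsubseteq^{\Sim}_N y$, and case (1) gives $\vdash aw\lle q$.
\end{proof}

Outside the range $T\subseteq N$, failure traces and failures behave differently.

\begin{prop}\label{prop:ft}
Let $S\subseteq N$.
\begin{enumerate}
\item $\{(\NS),(\ND^{FT})\}$ axiomatizes $\sqsubseteq^{FT}_N$.
\item $\{(\NS),(\ND^F_\equiv)\}$ axiomatizes $\sqsubseteq^F_N$ if and only if $T\subseteq N$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If $w\le_N y$, then $ax+a(y+w)\le_N a(x+y)$. With Remark~\ref{rem:instance}, this gives soundness. For completeness we again derive $az\ll q$ from $az\lhd q$ by induction on depth. Take $h$ from Lemma~\ref{lem:cover}(2). As $h\le_N z$ and $z\lhd h$, we get $\vdash z\preceq z+h\preceq h$. Repeated use of $a(x+y)\preceq ax+ay$ gives $\vdash ah\ll q$.

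(2) One direction is Theorem~\ref{thm:pos}(3). Conversely, soundness of the instance $w=\nil$ forces $ax+ay\sim_N ax+ay+a(x+y)\sim_S a(x+y)$. By~\eqref{eq:base}, $T\subseteq N$.
\end{proof}

\section{The semantics for which side conditions do not suffice}\label{sec:neg}

A derivation of $p\preceq q$ from conditional axioms can be arranged as a chain from $p$ to $q$. Each \emph{step} goes from $r=K[\sigma(t)]$ to $r'=K[\sigma(u)]$, where $K$ is a context and $\sigma$ satisfies the side condition of an axiom $t\preceq u$. If the axioms are sound and $p\equiv q$, every process in the chain is equivalent to $q$. An axiomatization of a kernel is sound for the preorder. Hence an underivable pair $p\equiv q$ rules out axiomatizations of both relations.

\subsection{The readiness semantics}

The obstacle can be seen in the possible futures equivalence
\[
a^n(ba\nil+b\nil)+a^n(bb\nil+b\nil)\ \equiv^R_T\ a^nba\nil+a^n(bb\nil+b\nil).
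\]
The summand $b\nil$ is copied between two branches whose states are distinguishable at every level. A shallow axiom sees the deep parts of these branches only as values of variables, and its side condition cannot inspect their futures. The next lemma turns this into an argument.

\begin{lem}\label{lem:rails}
Let $Q$ be a behavior preorder with kernel $N$, and let $\sqsubseteq$ be $\sqsubseteq_{U,Q}$, with kernel $\equiv$. Fix $d<n$, words $\alpha=a_1\dots a_n$ and $\gamma$, and processes $X_1,X_n,v$ and $p\equiv q$. Call $r$ \emph{loaded} if $r\tran{\alpha}s\tran{\gamma}v'$ with $s\sim_N X_n$ and $v\,Q\,v'$. Assume the following.
\begin{itemize}
\item[(a)] $p$ is loaded and $q$ is not.
\item[(b)] If $r\equiv q$ and $r\tran{a_1}r_1\tran{a_2}\cdots\tran{a_n}r_n$, then $X_1\,Q\,r_1$ iff $r_n\sim_N X_n$.
\item[(c)] If $0\le k\le d$ and $\beta a_{k+1}\dots a_n\gamma$ is a trace of $q$, then $\beta=a_1\dots a_k$.
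\item[(d)] There is a path $e\tran{\delta}e'$, with $\delta$ non-empty, such that $X_n+e\sim_N X_n$ and no $\alpha\delta$-derivative $q'$ of $q$ satisfies $e'\,Q\,q'$.
\end{itemize}
Then $p\preceq q$ is not derivable from any set of $N$-conditional axioms of depth at most $d$ that is sound for $\sqsubseteq$.
\end{lem}
\begin{proof}
By (a), it suffices to show that a step from $r=K[\sigma(t)]$ to $r'=K[\sigma(u)]$, with $r\equiv r'\equiv q$, preserves being loaded. Fix a witnessing path $r\tran{a_1}r_1\tran{a_2\dots a_n}s\tran{\gamma}v'$. By (b), $X_1\,Q\,r_1$.

Suppose that its first transition comes from a prefix of $K$. Then $r'\tran{a_1}r_1'$ with $r_1\sqsubseteq r_1'$. Hence $X_1\,Q\,r_1'$, and $r_1'\tran{a_2\dots a_n}s'\tran{\gamma}v''$ with $v'\,Q\,v''$. By (b), $s'\sim_N X_n$, so $r'$ is loaded.

Otherwise the hole of $K$ is not under a prefix, and the path belongs to $\sigma(t)$. It passes $k\le d$ prefixes of $t$ and continues as $\sigma(z)\tran{a_{k+1}\dots a_n}s\tran{\gamma}v'$, for some variable $z$.

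We claim that $z$ occurs in $u$. If not, define $\sigma'$ by replacing this occurrence of $s$ in $\sigma(z)$ by $s+e$. By (d), $\sigma'(z)\sim_N\sigma(z)$, so $\sigma'$ satisfies the side condition. Therefore $\sigma'(t)\sqsubseteq\sigma'(u)=\sigma(u)$. Since $\sigma'(t)\tran{\alpha\delta}e'$, the process $\sigma(u)$ has an $\alpha\delta$-derivative that is $Q$-above $e'$. Then so has $r'$, and so has $q$, contradicting (d).

Let $\beta$ be the word of prefixes above an occurrence of $z$ in $u$. Then $r'\tran{\beta a_{k+1}\dots a_n}s\tran{\gamma}v'$. By (c), $\beta=a_1\dots a_k$, so $r'$ is loaded.
\end{proof}

\begin{lem}\label{lem:gadget}
If a constraint $N$ is not bisimilarity, there are $g,c,v$ such that $g+cv\sim_N g$ and no $c$-derivative of $g$ is $N$-equivalent to $v$.
\end{lem}
\begin{proof}
As $N$ is not a bisimulation, there are $g'\sim_N g$ and a transition $g'\tran{c}v$ that $g$ cannot match. Then $g+cv\sim_N g'+cv\sim_N g'\sim_N g$.
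\end{proof}

\begin{thm}\label{thm:fine}
Let $N\ne B$ be a constraint with $N\subseteq T$. Neither $\sqsubseteq^R_N$ nor $\equiv^R_N$ has an $N$-conditional axiomatization of bounded depth. Likewise, neither $\sqsubseteq^F_S$ nor $\equiv^F_S$ has an $S$-conditional axiomatization of bounded depth.
\end{thm}
\begin{proof}
For readiness, let $Q=N$ and take $g,c,v$ from Lemma~\ref{lem:gadget}. For failures, let $N=S$, let $Q$ be $\ge_S$, and take $g=aa\nil$, $c=a$, $v=\nil$. In both cases $g+cv\sim_N g$, and no $c$-derivative $g'$ of $g$ satisfies $v\,Q\,g'$. For actions $a\ne b$, put
\[
X=baa\,g+bab\,g,\qquad Y=baa(g+cv)+bb\nil .
\]
Given $d$, choose $n$ such that $n-d$ exceeds the depth of $X+Y$. Let $X_i=a^{n-i}X$, $Y_i=a^{n-i}Y$, and
\[
q=a^nX+a^nY,\qquad p=a^n\big(baa(g+cv)+bab\,g\big)+a^nY .
\]
The tree of $p$ is that of $q$ with one more branch $cv$. The old nodes keep their $N$-classes, and each new node has a copy in $a^nY$ that is reached by the same trace. Hence $p\equiv^R_N q$, which for $N=S$ implies $p\equiv^F_S q$. We check the hypotheses of Lemma~\ref{lem:rails} with $\alpha=a^n$ and $\gamma=baac$.

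(a) Clearly $p$ is loaded. The only $\alpha$-derivative of $q$ that is equivalent to $X$ is $X$. Its $\gamma$-derivatives are the $c$-derivatives of $g$, so $q$ is not loaded.

(b) The process $X_i$ has the trace $a^{n-i}bab$ but not $a^{n-i}bb$, and the opposite holds for $Y_i$. Each $r_i$ is $N$-equivalent to $X_i$ or to $Y_i$. For readiness this follows from $r\sqsubseteq q$. For failures, $r\sqsubseteq q$ puts $r_i$ above one of $X_i,Y_i$ in $\le_S$. Also $r\sim_S q$, which puts it below one of them, and the two are incomparable. The traces just mentioned show that $r_1$ and $r_n$ are of the same kind. As $X_1\,Q\,Y_1$ fails, (b) follows.

(c) A trace of $q$ that contains $b$ has the form $a^nb\tau$ with $|\tau|<n-d$. For $k\le d$, a factor $a^{n-k}b$ must therefore end at the first $b$.

(d) Take $e=bab(g+cv)$, $\delta=babc$ and $e'=v$. The $\alpha\delta$-derivatives of $q$ are the $c$-derivatives of $g$.
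\end{proof}

\begin{rem}
Theorem~5.11 of~\cite{FGPR13} states that $\{(\NS),(\ND^Z_\equiv)\}$, with $N=T$, axiomatizes $\sqsubseteq^Z_T$ for all four linear semantics. Theorem~\ref{thm:pos} confirms this for $RT$, $FT$ and $F$. Theorem~\ref{thm:fine} shows that it is false for $R$, and that no finite set of further $T$-conditional axioms can repair it.
\end{rem}

We can locate the boundary exactly for constraints that treat all actions alike. A partial function $f$ on $\act$ acts on processes by $f(\nil)=\nil$, $f(p+q)=f(p)+f(q)$ and $f(ap)=f(a)f(p)$, except that $f(ap)=\nil$ if $f(a)$ is undefined. We call $N$ \emph{uniform} if it is preserved by all such maps, that is, by relabeling and restriction. Examples are $U$, $I$, $T$, $S$, $B$, and equality of the traces of length at most $k$.

\begin{thm}\label{thm:dichotomy}
Let $\act$ be infinite and let $N$ be a uniform constraint. The following are equivalent.
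\begin{enumerate}
\item $\{(\NS),(\ND^R_\equiv)\}$ axiomatizes $\sqsubseteq^R_N$.
\item $\sqsubseteq^R_N$ or $\equiv^R_N$ has an $N$-conditional axiomatization of bounded depth.
\item $N$ is $U$, $I$ or $B$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2). That (3) implies (1) is Theorem~\ref{thm:pos}(4) for $U$ and $I$. For $B$, the preorder is bisimilarity and the two axioms are sound.

To prove that (2) implies (3), suppose first that $I\subsetneq N$. Then some action $a$ is initial in exactly one of two $N$-equivalent processes. Restricting them to $a$ gives $a\nil\sim_N\nil$. By relabeling this holds for all actions, and so $N=U$.

It remains to refute (2) when $I\not\subseteq N$ and $N\ne B$. By~\eqref{eq:base}, there are an action $a$ and a process $x$ with $ax\not\sim_N a\nil$. We may assume that $a$ does not occur in $x$, since we can replace it there by a fresh action, which can be relabeled back.

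Given $d$, put $n=d+1$. Choose the following objects over pairwise disjoint sets of actions, where a copy is an image under an injective relabeling:
\begin{itemize}
\item actions $a_1,\dots,a_n$;
\item copies $x_1,y_1,\dots,x_n,y_n$ of $x$;
\item two copies $(g,c,v)$ and $(g',c',v')$ of the triple in Lemma~\ref{lem:gadget}.
\end{itemize}
By uniformity, both triples have the property stated in that lemma. Also $a_ix_i\not\sim_N a_iy_i$, since otherwise blocking the actions of $y_i$ would give $a_ix_i\sim_N a_i\nil$. It follows that
\begin{equation}\label{eq:incomp}
a_ix_i+a_iy_i\ \text{ is $N$-equivalent to neither }\ a_ix_i\ \text{ nor }\ a_iy_i ,
\end{equation}
because swapping the two copies turns either equivalence into the other. Define
\[
X_n=x_n+g+g',\quad Y_n=y_n+cv,\quad X_i=x_i+a_{i+1}X_{i+1},\quad Y_i=y_i+a_{i+1}Y_{i+1}\quad(i<n).
\]
Let $q=a_1X_1+a_1Y_1$, and obtain $p$ from $q$ by replacing $X_n$ by $X_n+cv$. As in the previous proof, $p\equiv^R_N q$. Restriction to the actions of $x_i$ and $y_i$ shows that $X_i\not\sim_N Y_i$.

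We apply Lemma~\ref{lem:rails} with $Q=N$ and $\gamma=c$. Condition (a) holds because the $c$-derivatives of $X_n$ are those of $g$. Condition (c) holds because $a_{k+1}$ occurs in $q$ only directly after $a_1\dots a_k$. For (d), take $e=c'v'$ and $\delta=c'$.

For (b), each $r_i$ is equivalent to exactly one of $X_i$ and $Y_i$. Suppose that $r_i\sim_N X_i$ and $r_{i+1}\sim_N Y_{i+1}$. Since $a_{i+1}r_{i+1}$ is a summand of $r_i$, we get $X_i\sim_N X_i+a_{i+1}Y_{i+1}$. Restricting this to $a_{i+1}$ and the actions of $x_{i+1}$ and $y_{i+1}$ contradicts~\eqref{eq:incomp}. The opposite change of kind is excluded in the same way. So all the $r_i$ are of the same kind, and (b) holds.
\end{proof}

In particular, side conditions already fail when the constraint observes traces of length two instead of length one.

\subsection{The remaining semantics in the extended spectrum}

\begin{prop}\label{prop:fts}
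$\equiv^{FT}_S$ has no $S$-conditional axiomatization of bounded depth.
\end{prop}
\begin{proof}
Given a bound $d$, put $n=d+2$, $m=aa\nil+ab\nil$, and
\[
q=a^naa\nil+a^nab\nil+a^n(m+b\nil),\qquad p=q+a^nm .
\]
The first two summands of $q$ cover $a^nm$, and the third simulates it. Hence $p\equiv^{FT}_S q$. The process $p$ has an $a$-derivative that is $S$-equivalent to $a^{n-1}m$, and $q$ has none. We show that this property is preserved by a step from $r=K[\sigma(t)]$ to $r'=K[\sigma(u)]$, where $t\simeq u$ is a sound axiom of depth at most $d$ and $r\equiv^{FT}_S q$.

Let $r\tran{a}s\sim_S a^{n-1}m$. If this transition comes from $K$, we are done, because ${\equiv^{FT}_S}\subseteq S$. Otherwise the hole is not under a prefix, and
\[
\sigma(t)\tran{a}s\tran{a^{n-2}}s_1\tran{a}s_2\qquad\text{with } m\le_S s_2 .
\]
Since $n-1>d$, the node $s_1$ lies inside the value of a variable. Define $\sigma'$ by replacing it there by $s_1+a\nil$, which is $S$-equivalent to $s_1$. The trees of $\sigma'(t)$ and $\sigma'(u)$ arise by attaching a new leaf to each copy of that node. All old nodes keep their $S$-classes.

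Now $\sigma'(t)\tran{a}s'\tran{a^{n-1}}\nil$ with $s'\sim_S a^{n-1}m$. By soundness, $\sigma'(u)\tran{a}h\tran{a^{n-1}}h'$, where $h\le_S a^{n-1}m$ and $h'$ is a leaf. This leaf is new, since otherwise $a^n$ would lead to a leaf in $r'$, and hence in $q$. So its parent has an $a$-transition to $s_2$, which gives $a^{n-1}m\le_S h$. The node of $\sigma(u)$ that corresponds to $h$ is the required derivative of $r'$.
\end{proof}

In the last case the obstacle is width.

\begin{prop}\label{prop:dt}
Neither $\sqsubseteq^D_T$ nor $\equiv^D_T$ has a finite $T$-conditional axiomatization.
\end{prop}
\begin{proof}
Given a finite sound system, choose $k\ge7$ such that each axiom has fewer than $k^2$ occurrences of prefixes. Take distinct words $w_1,\dots,w_k$ of equal length over two actions $a,b$, viewed as processes. Write $w_E=\sum_{i\in E}w_i$.

To each pair $(i,j)\in\{1,\dots,k\}^2$ assign a different partition $\{E_{ij},E'_{ij}\}$ of $\{1,\dots,k\}$ into two \emph{blocks} of size at least two. This is possible because $2^{k-1}-1-k\ge k^2$. Put
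\[
z=\sum_i(aw_i+bw_i),\qquad
y_{ij}=aw_i+bw_j+aw_{E_{ij}}+aw_{E'_{ij}}+bw_{E_{ij}}+bw_{E'_{ij}},
\]
and let $q=\sum_{i,j}ay_{ij}$ and $p=q+az$. Every $y_{ij}$ is trace equivalent to $z$. An element of $D(z)$ uses at most one summand $aw_i$ and one summand $bw_j$, so it lies in some $D(y_{ij})$. Hence $p\equiv^D_T q$.

Let $r\equiv^D_T q$ and $r\tran{a}s$. Then $D(s)\subseteq\bigcup_{i,j} D(y_{ij})$. So $s\sim_T z$, and each $a$- or $b$-derivative of $s$ is trace equivalent to some $w_E$. Let $\mathcal A$ and $\mathcal B$ be the families of sets $E$ that arise in this way for $a$ and for $b$. Each family covers $\{1,\dots,k\}$, and each pair in $\mathcal A\times\mathcal B$ occurs in a single $y_{ij}$.

If $\mathcal A$ contains a block of the partition $(i,j)$, then $\mathcal B\subseteq\{\{j\},E_{ij},E'_{ij}\}$. Being a cover, $\mathcal B$ contains one of these blocks, and so $\mathcal A\subseteq\{\{i\},E_{ij},E'_{ij}\}$. The same inclusions follow if we start from a block in $\mathcal B$. In this situation we say that $s$ has \emph{type} $(i,j)$. If no block occurs, both families consist of all the singletons, and we say that $s$ is \emph{full}.

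Let $\theta_{ij}=\langle[z]_T,f\rangle$, where $f(a)=\langle[w_i]_T,\emptyset\rangle$ and $f(b)=\langle[w_j]_T,\emptyset\rangle$. A full process has all these observations. A process of type $(i,j)$ has none of them, except possibly $\theta_{ij}$.

The process $p$ has a full $a$-derivative and $q$ has none. So a derivation of $p\preceq q$ contains a step from $r=K[\sigma(t)]$, which has a full $a$-derivative $s$, to $r'=K[\sigma(u)]$, which has none. The transition to $s$ cannot come from $K$, because then $r'\tran{a}s'$ with $D(s)\subseteq D(s')$, and $s'$ would be full. Hence the hole is not under a prefix, and $\sigma(t)\tran{a}s$.

Choose $(i,j)$ that is not the type of $\sigma(u')$ for any summand $au'$ of $u$. Fix another pair $(i',j')$. Define $\sigma'$ as follows: in the value of each variable that is a summand of $u$, replace every summand $as'$ with $s'$ of type $(i,j)$ by $ay_{i'j'}$. This preserves traces, so $\sigma'(t)\sqsubseteq^D_T\sigma'(u)$.

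A value that has changed has the same depth as $q$, $r$ and $r'$. So its variable does not occur under a prefix in $t$ or in $u$. Consequently $\sigma'(t)$ still has the derivative $s$, while every $a$-derivative of $\sigma'(u)$ has a type other than $(i,j)$. Thus $\theta_{ij}\in D_a(\sigma'(t))\setminus D_a(\sigma'(u))$, a contradiction.
\end{proof}

\begin{thm}\label{thm:table}
The following table shows which semantics in the five layers have a finite $N$-conditional axiomatization. Each entry applies to both the preorder and the equivalence, with the one exception indicated.
\begin{center}\upshape
\begin{tabular}{c|cccccc}
$N$ & $\Sim$ & $D$ & $RT$ & $FT$ & $R$ & $F$\\\hline
$U$, $C$, $I$ & yes & yes & yes & yes & yes & yes\\
$T$ & yes & no & yes & yes & no & yes\\
$S$ & yes & yes & yes & preorder only & no & no
\end{tabular}
\end{center}
\end{thm}
\begin{proof}
The positive entries are Theorem~\ref{thm:pos} and Proposition~\ref{prop:ft}(1). The negative ones are Theorem~\ref{thm:fine} and Propositions~\ref{prop:fts} and~\ref{prop:dt}.
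\end{proof}

\section{Removing the side conditions}\label{sec:pure}

Side conditions cannot replace premises, but premises can replace side conditions. The reason is that the constraint can be defined inside each semantics of its layer.

Let $V$ and $W$ be behavior preorders. We say that $W$ is \emph{definable} from $V$ if there is a finite set $\Delta(x,y)$ of (in)equations such that $p\,W\,q$ iff all members of $\Delta(p,q)$ hold in $V$.

\begin{lem}\label{lem:transfer}
Suppose that $W$ is definable from $V$ and has a finite pure Horn axiomatization. Suppose also that $V$ has a finite Horn axiomatization whose side conditions are finite conjunctions of statements $t\,W\,u$. Then $V$ has a finite pure Horn axiomatization.
\end{lem}
\begin{proof}
Add to the axioms for $W$ the rules of (in)equational logic, written as Horn axioms. Replace each statement $t\,W\,u$ in them by $\Delta(t,u)$, and split any axiom with several conclusions. In the axioms for $V$, replace each side condition $t\,W\,u$ by the premises $\Delta(t,u)$.

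All the resulting axioms are pure and sound for $V$. By induction on derivations, $p\,W\,q$ implies that every member of $\Delta(p,q)$ is derivable. So every derivation in the original system for $V$ can be reproduced.
\end{proof}

\begin{thm}\label{thm:pure}
Both $\sqsubseteq^Z_N$ and $\equiv^Z_N$ have finite pure Horn axiomatizations over BCCSP in the following cases.
\begin{enumerate}
\item $N$ has a finite pure Horn axiomatization and $Z\in\{\Sim,RT,R\}$.
\item $N\in\{U,C,I,T,S\}$ and $Z\in\{\Sim,D,RT,FT,R,F\}$.
\end{enumerate}
In particular, this holds for possible futures, for impossible futures, and for all nested trace and nested simulation semantics.
\end{thm}
\begin{proof}
By~\eqref{eq:base}, the constraint has a finite pure Horn axiomatization in case (2) as well. Write $\sqsubseteq$ and $\equiv$ for the two relations.

(Preorders) By Lemma~\ref{lem:cover}(4), $p\sqsubseteq p+q$ iff $p\sim_N p+q$. So $\{x\preceq x+y,\ y\preceq x+y\}$ defines $N$ from $\sqsubseteq$. We apply Lemma~\ref{lem:transfer} to the systems of Theorem~\ref{thm:linear} and Theorem~\ref{thm:pos}(1),(5). This covers everything except $\sqsubseteq^D_T$.

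For $\sqsubseteq^D_T$ we use Theorem~\ref{thm:det}, after replacing the condition $I(v)\subseteq\{b\}$ by $v+bv'\sim_T bv'$, with a new variable $v'$. The new condition implies the old one. Conversely, the old one implies the new one when $v'$ is the sum of the $b$-derivatives of $v$.

(Equivalences) The kernel is axiomatized by $x\simeq y$ with side conditions $x\sqsubseteq y$ and $y\sqsubseteq x$. By Lemma~\ref{lem:transfer}, it suffices to define $\sqsubseteq$ from $\equiv$. Unless $N=S$ and $Z\in\{FT,F\}$, property~\eqref{eq:sym} holds, by Lemma~\ref{lem:cover}(3) or by the proof of Theorem~\ref{thm:pos}. Lemma~\ref{lem:cover}(2) then gives
\[
p\sqsubseteq q\iff ap+aq\equiv aq .
\]

In the two remaining cases, Lemma~\ref{lem:cover} shows that
\begin{equation}\label{eq:s}
p+q\equiv q\iff p\lhd q\ \text{ and }\ p\le_S q .
\end{equation}
For $FT$, note that $ap\le_S a(p+ap)$, while $p+ap\not\le_S p$ because $p+ap$ is deeper than $p$. By~\eqref{eq:s} and Lemma~\ref{lem:cover}(2),
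\[
p\sqsubseteq q\iff ap+aq+a(p+ap)\equiv aq+a(p+ap).
\]

For $F$ we proceed differently. Take $(\ND^*)$ with $\lle$ in place of $\ll$, and with the additional side condition $az\le_S ax+ay_1+ay_2+u$. This rule is sound by~\eqref{eq:s}.

We claim that the induction in Theorem~\ref{thm:linear} derives $p\lle q$ whenever $p\lhd q$ and $p\le_S q$. Since $P=U$, the $y_j$ in that proof are all the $a$-derivatives of $q$. So $az\le_S q$ gives $z\le_S y_j$ for some $j$. Then $z\le_S h_k$, as the induction hypothesis requires, and the additional condition holds at each use of the rule. Hence the rule axiomatizes $\equiv^F_S$.

By~\eqref{eq:s} and Lemma~\ref{lem:cover}(2),(4), we have $p\sim_S p+q$ iff $ap+a(p+q)\equiv a(p+q)$. So $S$ is definable from $\equiv^F_S$, and Lemma~\ref{lem:transfer} applies once more.

Finally, the statement about nested semantics follows by iterating (1).
\end{proof}

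\section{Conclusions and some future work}\label{sec:conc}

The principle proposed in~\cite{FGPR13}, that a linear semantics is described by a simulation axiom and one axiom for non-determinism, holds for every constraint once the second axiom may have a premise. With side conditions alone it holds for ready traces in every layer, and for the failure trace preorder whenever $S\subseteq N$. For readiness it stops at the ready simulation layer, in the precise sense of Theorem~\ref{thm:dichotomy}.

Some questions remain. We have not classified the non-uniform constraints that neither include $I$ nor refine $T$. Theorem~\ref{thm:linear} covers kernels only when $Q$ is symmetric, and we treated the other kernels only within the five layers. The meet semantics and the additional branching variants of \cite[Sections~8 and~4.4]{FGPR13} are outside our framework. Finally, all our completeness results concern closed terms, and it is natural to ask which of these systems can be made $\omega$-complete.

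\begin{thebibliography}{9}

\bibitem{AFGI04}
L.~Aceto, W.~Fokkink, R.~van Glabbeek and A.~Ing\'olfsd\'ottir.
Nested semantics over finite trees are equationally hard.
\emph{Information and Computation} 191(2):203--232, 2004.

\bibitem{AFI17}
L.~Aceto, D.~de Frutos Escrig and A.~Ing\'olfsd\'ottir.
Trace simulation semantics is not finitely based over BCCSP.
\emph{Acta Cybernetica} 23(1):81--90, 2017.

\bibitem{BG03}
D.~Bustan and O.~Grumberg.
Simulation-based minimization.
\emph{ACM Transactions on Computational Logic} 4(2):181--206, 2003.

\bibitem{CFG15}
T.~Chen, W.~Fokkink and R.~van Glabbeek.
On the axiomatizability of impossible futures.
\emph{Logical Methods in Computer Science} 11(3:17), 2015.

\bibitem{FG08}
D.~de Frutos Escrig and C.~Gregorio Rodr\'iguez.
Universal coinductive characterisations of process semantics.
In \emph{IFIP TCS 2008}. Springer, 2008.

\bibitem{FGPR13}
D.~de Frutos Escrig, C.~Gregorio Rodr\'iguez, M.~Palomino and D.~Romero Hern\'andez.
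Unifying the linear time-branching time spectrum of strong process semantics.
\emph{Logical Methods in Computer Science} 9(2:11), 2013.

\bibitem{Gla01}
R.~van Glabbeek.
The linear time-branching time spectrum I.
In \emph{Handbook of Process Algebra}, pages 3--99. Elsevier, 2001.

\bibitem{VM01}
M.~Voorhoeve and S.~Mauw.
Impossible futures and determinism.
\emph{Information Processing Letters} 80(1):51--58, 2001.

\end{thebibliography}

\end{document}
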